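\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Oish}{\widetilde{O}}

\title{Exact Hopset Lower Bounds by Bisection:\\ A Short Proof of the $\sqrt{n}$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{exact hopset} is a set of extra edges that leaves the distances of a graph unchanged and gives every connected pair of nodes a shortest path with few edges. Bodwin and Hoppenworth [FOCS '23] proved that folklore sampling builds nearly optimal exact hopsets: for every $p\in[1,n^2]$, some $n$-node weighted undirected graph still requires $\Omega(n/\sqrt{p\log n})$ hops after any $p$ such edges are added.

We give a short proof of this theorem, with the bound $n/(24\sqrt p)$. The hard graph is obtained by gluing together two copies of a smaller one, and a one-line identity shows that its end-to-end shortest paths pass through the rounded midpoint of their endpoints. Rounding loses one bit, and this fact controls how much the paths overlap. The proof uses no randomness, direction vectors, or equidistribution property, and one construction serves for all $p$. The best known lower bound for linear-size shortcut sets follows from the same graph.
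\end{abstract}

\section{Introduction}

Many parallel and distributed shortest path algorithms run faster when shortest paths have few edges. A hopset enforces this condition by adding edges to the input.

\begin{definition}[Exact Hopsets]
An exact hopset for a weighted graph $G$ is a set $H$ of new edges between connected pairs of nodes, where $(u,v)\in H$ has weight $\dist_G(u,v)$. Its hopbound is the least $\beta$ such that every connected pair is joined by a shortest path of $G\cup H$ with at most $\beta$ edges.
\end{definition}

The folklore construction, which goes back to Ullman and Yannakakis \cite{UY91}, joins all pairs among $\sqrt p$ random nodes. It uses at most $p$ edges and has hopbound $\Oish(n/\sqrt p)$. One can do polynomially better when only reachability has to be preserved \cite{KP22a}, or only approximate distances under polynomially bounded weights \cite{KP22a,BW23}. For exact distances, Kogan and Parter \cite{KP22b} proved a lower bound of $\Omega(n^{1/3})$ at $p=n$. Bodwin and Hoppenworth then ruled out any polynomial improvement on sampling.

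\begin{theorem}[\cite{BH23}]\label{thm:bh}
For every $p\in[1,n^2]$, there is an $n$-node weighted undirected graph on which all exact hopsets with at most $p$ edges have hopbound $\Omega(n/\sqrt{p\log n})$.
\end{theorem}

\subsection{Our Results}

We give a new, self-contained proof of Theorem~\ref{thm:bh}, in the stronger form $\Omega(n/\sqrt p)$ (Theorem~\ref{thm:main}). It consists of two short inductions and a double count, all in Section~\ref{sec:hopsets}. In Section~\ref{sec:shortcuts} we deduce the $\Omega(n/p^{3/4})$ lower bound for shortcut sets of Vassilevska Williams, Xu, and Xu \cite{VXX24}, which implies the other theorem of \cite{BH23}.

Our contribution is the proof, and we do not claim either bound as new. In particular, Bals et al.\ \cite{BBB25} describe the hopset tradeoff as settled without logarithmic factors, citing \cite{BH23,VXX24}, with the matching upper bound coming from \cite{BRR10}.

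\subsection{Other Related Work and Open Questions}

The closest earlier work is \cite{VXX24}, which simplified and derandomized the shortcut set construction of \cite{BH23} using the bit-reversal permutation. Reading one coordinate of that construction as an edge weight gives the simplest previous route to Theorem~\ref{thm:bh} that we know of, and we compare with it below. Hoppenworth, Xu, and Xu \cite{HXX25} combined existing constructions with a new weighting scheme to prove an $\Omega(\sqrt n)$ bound for linear-size directed hopsets of any finite stretch. Related systems of grid paths appear in digital geometry as consistent digital rays and segments \cite{CKNT09,CPS12}.

As far as we know, two neighboring problems remain open at $p=n$. The optimal hopbound lies between $\Omega(n^{1/4})$ and $\Oish(n^{1/3})$ for shortcut sets \cite{VXX24,KP22a}, and between $\Omega(n^{2/7})$ and $O(n^{1/2})$ for exact hopsets in unweighted graphs \cite{HXX25,BRR10}.

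\section{Technical Overview}

\subsection{Recap of Prior Work}

We keep the framework of \cite{BH23}. The goal is a graph with many unique shortest paths of $\ell$ edges each, called \emph{critical paths}, in which a subpath with $z$ edges is shared by only $O(\ell/z)$ of them. A hopset edge then saves $O(\ell)$ hops in total, so the hopset must be about as large as the family of critical paths. We also take from \cite{BH23} the use of squared differences as weights, and the standard device of adding a constant to all weights to handle undirected paths. From \cite{VXX24} we take the step of passing from an interval of layers to a long dyadic subinterval.

Both papers generate each critical path one layer at a time, from a start node and a direction. They check that the path stays inside the graph, that it is unique, and that paths with the same direction are disjoint. They then show that paths with different directions separate quickly. For this, \cite{BH23} uses random shifts and a union bound, while \cite{VXX24} uses the equidistribution of the bit-reversal permutation. Finally, the graph is transformed to reach other values of $p$. Both papers replace nodes by paths for small $p$, and \cite{VXX24} also discards layers for large $p$.

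\subsection{Constructing Paths by Bisection}

We replace these steps with a recursion that preserves one invariant:
\begin{center}
\emph{crossing the graph from height $a$ to height $b$ costs exactly $(b-a)^2$.}
\end{center}
Place two such graphs in series and double their costs. If heights were real numbers, the cheapest crossing would pass through height $(a+b)/2$ and would again cost $(b-a)^2$. With integer heights, an odd value of $a+b$ causes both a tie and a rounding error. A linear correction to the costs removes both at once. The invariant then holds exactly, and the cheapest crossing passes through $m=\lfloor (a+b)/2\rfloor$.

The overlap bound follows directly. Given $m$ and one of $a,b$, there are at most two choices for the other (see Figure~\ref{fig:bisect}). So a half of a critical path is shared by at most $2$ critical paths, a quarter by at most $4$, and so on. Every pair consisting of a first-layer node and a last-layer node is critical. The length and width of the graph are independent parameters, which is why all values of $p$ are handled together.

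\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=2,yscale=0.6]
\draw[line width=2pt] (0,1)--(1,1)--(2,2);
\draw[thick,blue] (2,2)--(3,3)--(4,4);
\draw[thick,red,dashed] (2,2)--(3,2)--(4,3);
\foreach \i in {0,...,4}{
  \node at (\i,4.8) {$L_{\i}$};
  \foreach \j in {1,...,4}{\node[circle,fill,inner sep=1.4pt] at (\i,\j) {};}
}
\foreach \j in {1,...,4}{\node at (-0.25,\j) {\small $\j$};}
\node at (0.5,0.1) {\small $4r^2+3r$};
\node at (1.5,0.1) {\small $4r^2-r$};
\node at (2.5,0.1) {\small $4r^2+r$};
\node at (3.5,0.1) {\small $4r^2-3r$};
\end{tikzpicture}
\caption{\label{fig:bisect} The graph after two doublings. Below each gap is the cost of an edge that rises by $r$. The cheapest crossings from height $1$ to heights $3$ and $4$ cost $4$ and $9$, and they share their left half.}
\end{figure}

\section{Preliminaries}

\begin{itemize}
\item A \emph{layered graph} has its nodes partitioned into layers $L_0,\dots,L_\ell$, with edges only between consecutive layers. A path is \emph{forward} if each step increases the layer index.
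\item The \emph{span} of a pair of nodes $u\in L_i$, $v\in L_j$ is $|j-i|$.
\item We count $1$ as a power of two.
\end{itemize}

\section{Exact Hopsets}\label{sec:hopsets}

\begin{theorem}\label{thm:main}
For every integer $n\ge2$ and every $p\ge1$, there is an $n$-node undirected graph with positive integer weights on which all exact hopsets with at most $p$ edges have hopbound at least $n/(24\sqrt p)$.
\end{theorem}

The graph is supplied by the next lemma.

\begin{lemma}\label{lem:construction}
Let $N$ be a positive integer and $\ell$ a power of two. There is an undirected layered graph with positive integer weights and layers $L_0,\dots,L_\ell$ of $N$ nodes each, such that:
\begin{enumerate}
\item Each pair in $L_0\times L_\ell$ has a unique shortest path, and this path is forward. We call these $N^2$ paths critical.
\item Any two nodes of span $z\ge1$ lie together on at most $4\ell/z$ critical paths.
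\end{enumerate}
\end{lemma}

\subsection{Proving Theorem~\ref{thm:main} from Lemma~\ref{lem:construction}}\label{sec:count}

Let $N=\lceil\sqrt{8p}\,\rceil\le4\sqrt p$. If $n<2N$, the claimed bound is below $1$ and any graph with an edge will do. Otherwise, let $\ell$ be the largest power of two with $(\ell+1)N\le n$, so that
\[
n<(2\ell+1)N\le 12\ell\sqrt p.
\]
Let $G$ be the graph of Lemma~\ref{lem:construction}, padded to $n$ nodes with isolated nodes, and let $\Pi$ be its set of critical paths.

Suppose $H$ is an exact hopset with $|H|\le p$ and hopbound $\beta$. For each $\pi\in\Pi$, fix a shortest path in $G\cup H$ between the endpoints of $\pi$ with at most $\beta$ edges, and call it the \emph{route} of $\pi$. Expanding each hopset edge of the route into a shortest path of $G$ gives a shortest path of $G$, which must be $\pi$. So the route visits a subsequence of the nodes of $\pi$, and the spans of its edges sum to $\ell$.

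Now add up the spans over all routes. Edges of $G$ have span $1$, so they contribute at most $\beta$ per route. An edge of $H$ with span $z$ is used by at most $4\ell/z$ routes, so it contributes at most $4\ell$ in total. Hence
\begin{equation}\label{eq:count}
|\Pi|\,\ell\;\le\;|\Pi|\,\beta+4\ell p.
\end{equation}
Since $|\Pi|=N^2\ge8p$, we get $\beta\ge\ell/2>n/(24\sqrt p)$. \qed

\subsection{Constructing $G_\ell$}

Fix $N$. For each power of two $\ell$, the graph $G_\ell$ has layers $L_0,\dots,L_\ell$. Each layer has one node at each \emph{height} $1,\dots,N$, and consecutive layers are completely joined. An edge from height $a$ in $L_i$ to height $b$ in $L_{i+1}$ has \emph{rise} $b-a$. We define edge \emph{costs} recursively.
\begin{itemize}
\item In $G_1$, an edge of rise $r$ costs $r^2$.
\item To form $G_{2\ell}$, take a left and a right copy of $G_\ell$, and identify the last layer of the left copy with the first layer of the right copy, matching heights. An edge of cost $c$ and rise $r$ gets the new cost
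\[
2c+r\ \text{ in the left copy},\qquad\qquad 2c-r\ \text{ in the right copy}.
\]
\end{itemize}
The inequality $c\ge|r|$ holds in $G_1$ and is preserved by the recursion, so all costs are nonnegative integers. The final weights will be these costs plus a constant.

\subsection{Cheapest Paths Are Unique}

An \emph{$(a,b)$-crossing} of $G_\ell$ is a forward path from height $a$ in $L_0$ to height $b$ in $L_\ell$.

\begin{lemma}[Bisection]\label{lem:bisect}
For all heights $a,b$, the graph $G_\ell$ has a unique cheapest $(a,b)$-crossing $\pi_\ell(a,b)$, and its cost is $(b-a)^2$. Moreover, $\pi_{2\ell}(a,b)$ consists of $\pi_\ell(a,m)$ in the left copy followed by $\pi_\ell(m,b)$ in the right copy, where $m=\lfloor(a+b)/2\rfloor$.
\end{lemma}

\begin{proof}
The first statement is clear for $G_1$. Assume it for $G_\ell$, and consider the $(a,b)$-crossings of $G_{2\ell}$ that meet the middle layer at a given height $m$. The rises in the left half sum to $x:=m-a$, and those in the right half sum to $y:=b-m$. So each half costs twice what it costs in $G_\ell$, plus the fixed amount $x$ on the left or $-y$ on the right. The unique cheapest of these crossings is therefore $\pi_\ell(a,m)$ followed by $\pi_\ell(m,b)$, and its cost is
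\[
(2x^2+x)+(2y^2-y)\;=\;(x+y)^2+(x-y)(x-y+1).
\]
The first term on the right is $(b-a)^2$. The second is a product of consecutive integers, so it is nonnegative. It vanishes exactly when $x-y=2m-a-b$ is $0$ or $-1$, that is, when $m=\lfloor(a+b)/2\rfloor$.
\end{proof}

\subsection{Path Intersection Properties}

\begin{lemma}[Dyadic overlap]\label{lem:overlap}
Let $h\le\ell$ be a power of two, and let $0\le j<\ell/h$ be an integer. Any two nodes $u\in L_{jh}$ and $v\in L_{(j+1)h}$ lie together on at most $\ell/h$ of the paths $\pi_\ell(a,b)$.
\end{lemma}

\begin{proof}
Fix $h$ and induct on $\ell$. If $\ell=h$, then $u,v$ determine $a,b$. If $\ell>h$, then $u$ and $v$ lie in a common copy of $G_{\ell/2}$. By Lemma~\ref{lem:bisect}, the part of $\pi_\ell(a,b)$ in that copy is $\pi_{\ell/2}(a,m)$ if it is the left copy and $\pi_{\ell/2}(m,b)$ if it is the right copy. By induction, at most $\ell/(2h)$ such parts contain $u$ and $v$. Each part leaves at most two choices for the remaining endpoint, because $a+b\in\{2m,2m+1\}$.
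\end{proof}

\subsection{Completing the Proof of Lemma~\ref{lem:construction}}

Give each edge of $G_\ell$ weight equal to $N^2$ plus its cost.
\begin{enumerate}
\item The path $\pi_\ell(a,b)$ has weight $\ell N^2+(b-a)^2<(\ell+1)N^2$. Every other $(a,b)$-crossing is heavier, by Lemma~\ref{lem:bisect}. A non-forward path with the same endpoints has at least $\ell+1$ edges, so it is heavier too. Thus the paths $\pi_\ell(a,b)$ are the unique shortest paths from $L_0$ to $L_\ell$.

\item Let $u\in L_i$ and $v\in L_{i+z}$. By uniqueness, all critical paths through $u$ and $v$ agree between these nodes. Let $h$ be the least power of two with $4h>z$. Then $h=1$ or $2h\le z$, and in either case $[i,i+z]$ contains two consecutive multiples of $h$. The paths in question share their nodes in these two layers, so by Lemma~\ref{lem:overlap} there are at most $\ell/h<4\ell/z$ of them. \qed
\end{enumerate}

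\section{Shortcut Sets}\label{sec:shortcuts}

A \emph{shortcut set} for a directed graph $G$ is a set $H$ of edges from its transitive closure. Its hopbound is the least $\beta$ such that every reachable pair is joined by a path in $G\cup H$ with at most $\beta$ edges. To turn unique cheapest paths into unique paths, we record the cost paid so far in the name of the node. This counter plays the role of the last coordinate in \cite{VXX24}.

\begin{theorem}[cf.\ \cite{BH23,VXX24}]
For every integer $n\ge2$ and every $p\ge1$, there is an $n$-node directed graph on which all shortcut sets with at most $p$ edges have hopbound at least $n/(324\,p^{3/4})$.
\end{theorem}

\begin{proof}
Let $N=\lceil(8p)^{1/4}\rceil\le3p^{1/4}$ and $M=2N^3\le54p^{3/4}$. The claim is trivial if $n<2M$. Otherwise, let $\ell$ be the largest power of two with $(\ell+1)M\le n$, so that $n<3\ell M$.

Create a node $(v,t)$ for each node $v$ of $G_\ell$ and each integer $0\le t<2N^2$. This gives $\ell+1$ layers of $M$ nodes, which we pad to $n$ nodes with isolated nodes. For each forward edge $(u,v)$ of cost $c$ in $G_\ell$, add the directed edge $(u,t)\to(v,t+c)$ whenever both nodes exist.

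Each path $\pi_\ell(a,b)$ has nonnegative edge costs with total less than $N^2$, so it lifts to the new graph from every initial counter value $0\le t<N^2$. Let $\Pi$ be the set of these $N^4\ge 8p$ lifts. Any path with the same endpoints as a lift projects to an $(a,b)$-crossing of cost $(b-a)^2$, so by Lemma~\ref{lem:bisect} it equals that lift. Also, a lift is determined by its projection and any one of its nodes. Hence two nodes of span $z\ge1$ lie together on at most $4\ell/z$ lifts, by Lemma~\ref{lem:construction}.

Given a shortcut set with at most $p$ edges and hopbound $\beta$, choose for each lift a route with at most $\beta$ edges between its endpoints. Expanding the shortcuts of a route must reproduce the lift, so the count in Section~\ref{sec:count} applies and gives \eqref{eq:count}. Therefore $\beta\ge\ell/2>n/(6M)\ge n/(324\,p^{3/4})$.
\end{proof}

\begin{thebibliography}{99}

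\bibitem{BBB25}
B.~Bals, J.~Blikstad, G.~Bodwin, D.~Dadush, S.~Forster, and Y.~Nazari.
Greedy algorithms for shortcut sets and hopsets.
arXiv:2511.20111.

\bibitem{BRR10}
P.~Berman, S.~Raskhodnikova, and G.~Ruan.
Finding sparser directed spanners.
In \emph{FSTTCS}, 2010.

\bibitem{BW23}
A.~Bernstein and N.~Wein.
Closing the gap between directed hopsets and shortcut sets.
In \emph{SODA}, 2023. arXiv:2207.04507.

\bibitem{BH23}
G.~Bodwin and G.~Hoppenworth.
Folklore sampling is optimal for exact hopsets: Confirming the $\sqrt n$ barrier.
In \emph{FOCS}, 2023. arXiv:2304.02193.

\bibitem{CPS12}
T.~Christ, D.~P\'alv\"olgyi, and M.~Stojakovi\'c.
Consistent digital line segments.
\emph{Discrete \& Computational Geometry}, 47:691--710, 2012.

\bibitem{CKNT09}
J.~Chun, M.~Korman, M.~N\"ollenburg, and T.~Tokuyama.
Consistent digital rays.
\emph{Discrete \& Computational Geometry}, 42:359--378, 2009.

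\bibitem{HXX25}
G.~Hoppenworth, Y.~Xu, and Z.~Xu.
New separations and reductions for directed preservers and hopsets.
In \emph{SODA}, 2025. arXiv:2411.08151.

\bibitem{KP22a}
S.~Kogan and M.~Parter.
New diameter-reducing shortcuts and directed hopsets: Breaking the $O(\sqrt n)$ barrier.
In \emph{SODA}, 2022.

\bibitem{KP22b}
S.~Kogan and M.~Parter.
Having hope in hops: New spanners, preservers and lower bounds for hopsets.
In \emph{FOCS}, 2022. arXiv:2211.06920.

\bibitem{UY91}
J.~D.~Ullman and M.~Yannakakis.
High-probability parallel transitive-closure algorithms.
\emph{SIAM Journal on Computing}, 20(1):100--125, 1991.

\bibitem{VXX24}
V.~Vassilevska Williams, Y.~Xu, and Z.~Xu.
Simpler and higher lower bounds for shortcut sets.
In \emph{SODA}, 2024. arXiv:2310.12051.

\end{thebibliography}

\end{document}
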